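# Sharp universal bounds for the eigenvalues of magnetic operators with varying flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider magnetic Schrödinger operators with Dirichlet conditions in a planar domain, allowing any finite number of Aharonov-Bohm poles. We determine how much an eigenvalue can change when a field of given total flux is added, uniformly in the domain, the index and the field already present. For a small flux $2\pi\varepsilon$, the largest relative change is asymptotic to $c_0\,\varepsilon\sqrt{\log(1/\varepsilon)}$, with an explicit constant $c_0=1.283\ldots$ In particular, no uniform Lipschitz bound holds. For a large flux, the largest ratio of eigenvalues grows linearly. For one pole of arbitrary circulation and no background field, we find the exact upper bound for every eigenvalue.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be open and bounded. A *potential* is a real vector field $A$ which is locally bounded outside a finite set. We write
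$$0<\lambda_1(A)\le\lambda_2(A)\le\cdots$$
for the Dirichlet eigenvalues of $(i\nabla+A)^2$ in $\Omega$. The Aharonov-Bohm potential with pole $a$ and circulation $\alpha$ is $\alpha\Theta_a$, where
$$\Theta_a(x)=\frac{(x-a)^\perp}{|x-a|^2}.$$
More generally, let $\mu$ be the sum of finitely many real point masses and a bounded, compactly supported real density. Then
$$A_\mu=\int\Theta_a\,d\mu(a)$$
is a potential with magnetic field $2\pi\mu$. We denote the total variation of $\mu$ by $\|\mu\|$.

Bonnaillie-Noël, Noris, Nys and Terracini [5] proved that $a\mapsto\lambda_j(\alpha\Theta_a)$ is continuous up to the boundary, where it equals $\lambda_j(0)$. They then studied its interior extremal points. Continuity for several poles is due to Léna [12], and precise expansions were obtained in [1, 9]. The dependence on the circulation was studied in [10] and, on graphs, in [4, 7]. The continuity results and the expansions concern a fixed domain and a fixed index.

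Here we ask for the size of these variations. The question is global: by what factor can a given amount of magnetic flux change an eigenvalue? For $\Phi>0$ we set
$$\omega(\Phi)=\sup\left|\log\frac{\lambda_j(A+A_\mu)}{\lambda_j(A)}\right|.$$
The supremum is over **all** bounded open sets $\Omega$, **all** potentials $A$, **all** indices $j$ and all $\mu$ with $\|\mu\|\le\Phi$. It is not evident that $\omega$ is finite. The diamagnetic inequality gives no comparison of individual higher eigenvalues, and the added potential need not be square integrable.

Let $z_\nu$ be the first positive zero of the Bessel function $J_\nu$, and put
$$z=z_0,\qquad c_0=\frac{2}{z^2J_1(z)^2}=1.283\ldots$$
Our main result is the following.

**Theorem 1.1.** *As $\varepsilon\to0$,*
$$\omega(\varepsilon)=(c_0+o(1))\,\varepsilon\sqrt{\log(1/\varepsilon)}.$$
*This size is already reached for $j=1$ in a disk, by adding one pole to a smooth radial field whose total variation tends to zero.*

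The next theorem gives the order of growth in the opposite regime.

**Theorem 1.2.** *There is an absolute constant $C$ such that, for all $\Omega$, $A$, $\mu$ and $j$,*
$$\frac{\lambda_j(A)}{C(1+\|\mu\|)}\le\lambda_j(A+A_\mu)\le C(1+\|\mu\|)\,\lambda_j(A).$$
*Moreover, $\omega(\Phi)=\log\Phi+O(1)$ as $\Phi\to\infty$.*

An integer circulation is removed by a change of gauge. We therefore obtain estimates for several poles which do not deteriorate when the poles collide or approach the boundary.

**Corollary 1.3.** *Let $A=\sum_{k=1}^n\alpha_k\Theta_{a_k}$ and $A'=\sum_{k=1}^n\alpha_k'\Theta_{a_k}$, and put $\Phi=\sum_k\operatorname{dist}(\alpha_k-\alpha_k',\mathbb Z)$. Then*
$$e^{-\omega(\Phi)}\le\frac{\lambda_j(A')}{\lambda_j(A)}\le e^{\omega(\Phi)}$$
*for every $j$, whatever the domain and the number and positions of the poles.*

Finally, we return to one pole without background field. By periodicity and complex conjugation it suffices to consider $0<\alpha\le1/2$. We treat all rotationally symmetric fields at the same time.

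**Theorem 1.4.** *Let $0<\alpha\le1/2$, $a\in\mathbb R^2$ and $A=\beta(|x-a|)\Theta_a$, where $\beta$ is measurable and $|\beta|\le\alpha$. Then*
$$\lambda_j(A)\le\frac{z_\alpha^2}{z_0^2}\,\lambda_j(0)\qquad\text{for every }j\ge1.$$
*The constant is optimal for each $j$. If $\Omega$ is connected and $\beta\equiv\alpha$, equality holds exactly when $j=1$ and $\Omega$ is a disk centered at $a$, up to a set of zero capacity.*

Since $z_\alpha^2/z_0^2=1+c_0\alpha+O(\alpha^2)$, the bound for one pole in a zero background is Lipschitz, with the constant of Theorem 1.1. In the example of Section 4, the extra factor $\sqrt{\log(1/\varepsilon)}$ comes from a weak background current spread over many scales around the pole.

The closest sharp results known to us are the isoperimetric inequalities of [6, 13]. They bound the lowest Aharonov-Bohm eigenvalue for one or two poles, under Neumann or Steklov conditions or on closed surfaces. Our proofs use two ideas from the nonmagnetic theory. The number $c_0/2\pi$ is Chiti's sharp constant [8] in the $L^2$–$L^\infty$ estimate for eigenfunctions. The quotient of Bessel functions in Section 6, and its analysis by infinite products, follow Ashbaugh and Benguria [2]. These works rearrange a single eigenfunction. We use instead inequalities between quadratic forms, which hold on whole subspaces and so reach every index.

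We do not determine $\omega$ at intermediate values of the flux. We also do not know whether the constant of Theorem 1.4 remains valid for nonradial fields with $\|\mu\|\le\alpha$, or whether the logarithm is needed when the background consists only of poles.

Section 2 fixes the setting and contains two weighted inequalities. The upper bound in Theorem 1.1 is proved in Section 3 and its optimality in Section 4. Sections 5 and 6 contain the proofs of Theorems 1.2 and 1.4.

## 2. Preliminaries

Let $Z$ be a finite set outside which $A$ is locally bounded. The operator is defined by the closure of
$$Q_A(f)=\int_\Omega|(\nabla-iA)f|^2$$
on the Lipschitz functions with compact support in $\Omega\setminus Z$, which we call *test functions*. They are always extended by zero. Points have zero capacity, so enlarging $Z$ has no effect.

Put $w=|f|$. Where $f\ne0$ we can write
$$(\nabla-iA)f=\frac fw\,(\nabla w+iwv)$$
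with a real vector field $v$. Hence
$$Q_A(f)=\int|\nabla w|^2+w^2|v|^2.\tag{2.1}$$
We shall use Ladyzhenskaya's inequality in the form
$$\int|V|w^2\le2\|V\|_2\qquad\text{if }\|w\|_2=1,\ \|\nabla w\|_2\le1.\tag{2.2}$$
By (2.1) and (2.2), a bounded sequence in the form domain cannot concentrate near $Z$. The resolvent is therefore compact, and
$$\lambda_j(A)=\inf_{\dim W=j}\ \sup_{0\ne f\in W}\frac{Q_A(f)}{\|f\|_2^2},\tag{2.3}$$
where $W$ ranges over complex spaces of test functions. Dilations preserve $\|\mu\|$ and ratios of eigenvalues. Complex conjugation gives $\lambda_j(-A)=\lambda_j(A)$.

Throughout, $r=|x|$ and $D=\{r<z\}$, so that the first Dirichlet eigenvalue of $D$ is $1$. A *harmonic of order $n$* is a function of the form $u_1(r)\cos n\theta+u_2(r)\sin n\theta$.

**Lemma 2.1.** *Let $h\ge0$ be absolutely continuous on $[0,z]$, with $h(z)=0$ and $h'(r)=O(z-r)$ near $z$. For every real Lipschitz function $w$,*
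$$\int_Dh\,(|\nabla w|^2-w^2)\ge-\int_Dh'\,\frac{J_0'}{J_0}\,w^2.\tag{2.4}$$
*If $w$ is a harmonic of order $n\ge1$ and vanishes near the origin, then*
$$\int_Dh\,(|\nabla w|^2-w^2)\ge\int_D\Big(\frac{n^2-1}{r^2}\,h-h'\,\frac{J_1'}{J_1}\Big)w^2.\tag{2.5}$$

*Proof.* For a positive function $U$ we have $|\nabla w|^2\ge\nabla U\cdot\nabla(w^2/U)$. Take $U=J_0(r)$, multiply by $h$ and integrate by parts. There is no boundary term, because $hJ_0'/J_0\to0$ at $r=z$. This gives (2.4).

For (2.5), apply the same argument to the radial derivative of $w$, with $U=J_1(r)$. This function is positive on $(0,z]$ and solves $-\Delta U+r^{-2}U=U$. The angular derivative contributes $\int hn^2r^{-2}w^2$. ∎

We now introduce a truncated logarithm adapted to $J_0$. For $0<r<z$ let
$$N(r)=\frac{c_0}{J_0(r)^2}\int_r^zJ_0(s)^2s\,ds,\qquad k(r)=\int_r^z\frac{N(s)}s\,ds,\qquad m(r)=-\frac{N'(r)}r,$$
and extend all three functions by zero for $r\ge z$. We regard them as radial functions on the plane.

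Since $\int_0^zJ_0^2s\,ds=1/c_0$, we have $N=1+O(r^2)$ at the origin. Moreover $N$ is smooth on $[0,z]$ and has a simple zero at $z$. Thus $m$ is bounded, $0\le k\in L^2$, and
$$\Delta k=m-2\pi\delta_0,\qquad|\Theta_0+\nabla^\perp k|=\frac{|1-N|}r\le C.\tag{2.6}$$
Differentiating $J_0^2N$ gives
$$m+2k'\,\frac{J_0'}{J_0}=c_0\quad\text{in }D.\tag{2.7}$$

**Lemma 2.2.** *For every $\delta>0$ there is $M>0$ with the following property. If $w$ is real, Lipschitz and compactly supported, with $\|w\|_2=1$ and $\|\nabla w\|_2\le1$, then*
$$\int2\min(k,M)\,|\nabla w|^2\ge\int(2k+m)\,w^2-c_0-\delta.$$

*Proof.* Apply (2.4) with $h=2\min(k,M)$ and use (2.7). We obtain
$$\int2\min(k,M)|\nabla w|^2\ge\int(2k+m)w^2-c_0-\int_{\{k>M\}}\big(2k+|m-c_0|\big)w^2.$$
By (2.2), the last integral tends to zero as $M\to\infty$, uniformly in $w$. ∎

## 3. Continuity of the eigenvalues with respect to the flux

We first add a field of one sign. In this section and the next,
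$$L=\log(1/\varepsilon).$$

**Proposition 3.1.** *For every $\delta\in(0,1)$ there is $\varepsilon_\delta>0$ such that, if $\mu\ge0$ and $0<\|\mu\|=\varepsilon\le\varepsilon_\delta$, then*
$$\lambda_j(A+A_\mu)\le\big(1+(c_0+4\delta)\,\varepsilon\sqrt L\big)\,\lambda_j(A)$$
*for all $\Omega$, $A$ and $j$.*

*Proof.* Fix $\delta$, and take $M$ from Lemma 2.2. Every error term below depends only on $\delta$ and $\varepsilon$.

We shall construct a function $g$ with $0<g\le1$, locally Lipschitz away from the atoms of $\mu$, such that
$$\frac{Q_{A+A_\mu}(gf)}{\|gf\|_2^2}\le1+(c_0+4\delta)\,\varepsilon\sqrt L\tag{3.1}$$
for every test function with $\|f\|_2=1$ and $Q_A(f)\le1$. Here the atoms of $\mu$ are included in $Z$. This suffices: we dilate so that $\lambda_j(A)$ is slightly below $1$, and apply (2.3) to the image of a suitable $j$-dimensional space under $f\mapsto gf$.

**Step 1: the multiplier.** Put
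$$\nu=\mu/\varepsilon,\qquad\phi=k*\nu,\qquad\bar m=m*\nu.$$
Then $\phi\ge0$, $\|\phi\|_2\le\|k\|_2$ and $\|\bar m\|_\infty\le\|m\|_\infty$. Away from the atoms, $\phi$ belongs to $W^{2,p}_{\rm loc}$ for every finite $p$. By (2.6),
$$\Delta\phi\le\bar m,\qquad|A_\mu|^2\le(1+\delta)\,\varepsilon^2|\nabla\phi|^2+C_\delta\,\varepsilon^2.\tag{3.2}$$

Set
$$\kappa=1+\delta\varepsilon\sqrt L,\qquad b^2=(1+\delta)\kappa\varepsilon^2,$$
and let $G$ solve
$$G'=-b\sqrt{\log\frac{\kappa}{\kappa-G^2}},\qquad G(0)=1.$$
The right-hand side is Lipschitz in $G\in[0,1]$ and vanishes at $G=0$. Hence $G$ is positive and decreasing on $[0,\infty)$. Differentiation gives
$$GG''=(1+\delta)\,\varepsilon^2\,\frac{\kappa G^2}{\kappa-G^2}.\tag{3.3}$$
In particular $G$ is convex. Its initial slope satisfies
$$\gamma:=-G'(0)=b\sqrt{\log\frac{\kappa}{\kappa-1}}=\big(\sqrt{1+\delta}+o(1)\big)\,\varepsilon\sqrt L.\tag{3.4}$$

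Since $\varepsilon^2/(\kappa-1)=o(\gamma)$, we have $0\le(GG')'=G'^2+GG''=o(\gamma)$ uniformly on $[0,\infty)$. Consequently, for $t\ge0$,
$$|G(t)G'(t)+\gamma|\le o(\gamma)\,t,\qquad2\gamma t-o(\gamma)\,t^2\le1-G(t)^2\le2\gamma t.\tag{3.5}$$
For small $\varepsilon$, the number $\kappa-1$ exceeds the error $o(\gamma)M^2$. As $G$ decreases, it follows that
$$\kappa-G(t)^2\ge2\gamma\min(t,M)\qquad(t\ge0).\tag{3.6}$$
We take $g=G(\phi)$.

**Step 2: the current.** Let $w$ and $v$ be associated with $f$ as in (2.1). Then
$$Q_{A+A_\mu}(gf)=\int|\nabla(gw)|^2+g^2w^2|v-A_\mu|^2.$$
Completing a square gives
$$g^2|v-A_\mu|^2\le\kappa|v|^2+\frac{\kappa g^2}{\kappa-g^2}\,|A_\mu|^2.$$
By (3.2) and (3.3), the last term is at most $GG''(\phi)|\nabla\phi|^2+o(\gamma)$.

Next we integrate by parts. Using $GG'<0$ and $\Delta\phi\le\bar m$, we find
$$\begin{aligned}
\int|\nabla(gw)|^2&=\int g^2|\nabla w|^2-g\,\Delta g\,w^2\\
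&\le\int g^2|\nabla w|^2-GG''(\phi)|\nabla\phi|^2w^2-GG'(\phi)\,\bar m\,w^2.
\end{aligned}$$
The two terms containing $|\nabla\phi|^2$ cancel. This is the purpose of equation (3.3).

By (2.1) we have $\|\nabla w\|_2\le1$, so (2.2) gives
$$I:=\int\phi\,w^2\le2\|k\|_2.$$
By (3.5), replacing $-GG'(\phi)$ with $\gamma$ therefore costs only $o(\gamma)$. We arrive at
$$Q_{A+A_\mu}(gf)\le\kappa\,Q_A(f)-\int(\kappa-g^2)|\nabla w|^2+\gamma\int\bar m\,w^2+o(\gamma).\tag{3.7}$$

**Step 3: averaging over the poles.** By concavity,
$$\min(\phi,M)\ge\min(k,M)*\nu.$$
Apply Lemma 2.2 with center $a$ and integrate with respect to $d\nu(a)$. Together with (3.6), this gives
$$\int(\kappa-g^2)|\nabla w|^2\ge\gamma\Big(2I+\int\bar m\,w^2-c_0-\delta\Big).$$
Inserting this into (3.7), and using (3.5) for the norm, we obtain
$$Q_{A+A_\mu}(gf)\le1-2\gamma I+\delta\varepsilon\sqrt L+(c_0+\delta)\gamma+o(\gamma),$$
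$$\|gf\|_2^2\ge1-2\gamma I.$$
Now $I$ is bounded, and $\delta+(c_0+\delta)\sqrt{1+\delta}<c_0+4\delta$. In view of (3.4), inequality (3.1) holds for all sufficiently small $\varepsilon$. ∎

*Proof of the upper bound in Theorem 1.1.* By conjugation, Proposition 3.1 also holds for $\mu\le0$. In general, write $\mu=\mu_+-\mu_-$ and add the two parts in succession. This is allowed because the background potential is arbitrary.

Let $\varepsilon_\pm=\|\mu_\pm\|$, so that $\varepsilon_++\varepsilon_-\le\varepsilon$. The function $t\sqrt{\log(1/t)}$ is increasing and concave near zero. Hence
$$\varepsilon_+\sqrt{\log(1/\varepsilon_+)}+\varepsilon_-\sqrt{\log(1/\varepsilon_-)}\le\varepsilon\sqrt{\log(2/\varepsilon)}.$$
This bounds $\log\big(\lambda_j(A+A_\mu)/\lambda_j(A)\big)$ from above. Replacing $(A,\mu)$ by $(A+A_\mu,-\mu)$ gives the bound from below. Since $\delta$ is arbitrary,
$$\omega(\varepsilon)\le(c_0+o(1))\,\varepsilon\sqrt L.\qquad∎$$

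## 4. Optimality of the modulus of continuity

We take $\Omega=D$ and use the variable $t=\log(z/r)$, for which $r^{-2}dx=dt\,d\theta$. Fix $\delta\in(0,1)$ and $t_0\ge1$, and set
$$T=\varepsilon^{-(1-\delta)},\qquad\beta_*(t)=\frac1{2t\sqrt{L-\log t}}\quad(t_0\le t\le T).$$
On this interval, $L-\log t\ge\delta L$.

Let $\beta$ be smooth and supported in $(t_0,T)$, with $0\le\beta\le\beta_*$ and $\beta=\beta_*$ on $[2t_0,T/2]$. We choose it increasing and then decreasing. The potential
$$A=\beta(t)\,\Theta_0$$
is smooth. Its field has total variation $2\pi\int|\beta'|\,dt=O(L^{-1/2})$.

Put
$$\ell_0=\lambda_1(A),\qquad\ell_1=\lambda_1(A+\varepsilon\Theta_0),\qquad b=\beta+\varepsilon.$$
For small $\varepsilon$ we have $b\le1/2$, so the lowest angular mode is the radial one for both operators. Thus $\ell_0$ and $\ell_1$ are the lowest eigenvalues of $-\Delta+\beta^2r^{-2}$ and $-\Delta+b^2r^{-2}$. Let $w>0$ be the normalized radial ground state of the second operator. Testing the first with $w$ gives
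$$\ell_1-\ell_0\ge4\pi\varepsilon\int\beta\,w^2\,dt.\tag{4.1}$$

**Step 1: the value of $w$ at $t_0$.** The normalized ground state of the Laplacian in $D$ is $U=\sqrt{c_0/2\pi}\,J_0$. Testing with $U$ gives
$$1\le\ell_0\le1+C\int\beta^2dt=1+o(1).$$
By Section 3, also $\ell_1\to1$. Since $\|\nabla w\|_2^2\le\ell_1$, it follows that $w\to U$ in $H_0^1(D)$. These functions are radial, so
$$w(t_0)^2\longrightarrow\frac{c_0}{2\pi}\,J_0(ze^{-t_0})^2.\tag{4.2}$$

**Step 2: the decay of $w$.** The equation for $w$ is $w_{tt}=(b^2-\ell_1r^2)w$. Hence $y=-w_t/w$ satisfies
$$y_t=y^2-b^2+\ell_1r^2\ge-b^2.$$
For $t\ge T$, the function $w$ is a multiple of $J_\varepsilon(\sqrt{\ell_1}\,r)$, and therefore $y(T)\le\varepsilon$. Since $\int_{t_0}^T\beta_*\le\sqrt L$ and $\varepsilon T\le1$, we deduce that
$$y(t)\le\varepsilon+\int_t^Tb^2\le\int_t^T\beta_*^2+4\varepsilon\sqrt L\qquad(t_0\le t\le T).$$

The function $F(t)=\big(4t(L-\log t)\big)^{-1}$ satisfies
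$$-F'=\beta_*^2\Big(1-\frac1{L-\log t}\Big)\ge\Big(1-\frac1{\delta L}\Big)\beta_*^2.$$
So $\int_t^T\beta_*^2\le(1+o(1))F(t)$. Furthermore,
$$\int_{t_0}^tF\le\frac14\log\frac{L}{L-\log t}\le\frac14\log\frac1\delta,\qquad T\varepsilon\sqrt L\to0.$$
Integrating the bound for $y$, we obtain, uniformly on $[t_0,T]$,
$$w(t)^2\ge(1-o(1))\,w(t_0)^2\sqrt{\frac{L-\log t}{L}}.$$

**Step 3: conclusion.** The last estimate gives
$$\int\beta\,w^2dt\ge(1-o(1))\,\frac{w(t_0)^2}{2\sqrt L}\int_{2t_0}^{T/2}\frac{dt}t=(1-\delta-o(1))\,\frac{\sqrt L}{2}\,w(t_0)^2.$$
By (4.1), (4.2) and $\ell_0,\ell_1\to1$,
$$\liminf_{\varepsilon\to0}\frac{\log(\ell_1/\ell_0)}{\varepsilon\sqrt L}\ge(1-\delta)\,c_0\,J_0(ze^{-t_0})^2.$$
Letting $\delta\to0$ and $t_0\to\infty$ completes the proof of Theorem 1.1. A diagonal choice of these parameters gives its last assertion. ∎

## 5. Fields of large flux

*Proof of Theorem 1.2.* By Theorem 1.1, there is $\varepsilon_0>0$ with $\omega(\varepsilon_0)\le\log2$. Put $\Phi=\|\mu\|$. After a dilation we may take a $j$-dimensional space $W$ of test functions on which $Q_A(f)\le\|f\|_2^2$, with $\lambda_j(A)\ge1/2$.

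Consider a grid of open squares of side $\ell$, where
$$\ell^2=\frac{c}{1+\Phi}$$
and $c$ is a small absolute constant to be fixed. Call a square $S$ *good* if $|\mu|(S)\le\varepsilon_0$. The union $E$ of the other squares has area at most $\ell^2\Phi/\varepsilon_0\le c/\varepsilon_0$.

Let $S'$ be the square concentric with $S$ of side $\ell/2$. Choose a cutoff $0\le\chi\le1$, supported in the good squares and equal to $1$ on each corresponding $S'$, with $|\nabla\chi|\le C/\ell$.

Take $f\in W$ with $\|f\|_2=1$, and put $w=|f|$. By (2.2),
$$\int_Ew^2\le2\sqrt{c/\varepsilon_0}\le\frac12$$
if $c$ is small. On each square, Poincaré's inequality gives
$$\int_Sw^2\le C_1\Big(\int_{S'}w^2+\ell^2\int_S|\nabla w|^2\Big).$$
We sum over the good squares and require $c\le1/(4C_1)$. This yields
$$\|\chi f\|_2^2\ge\frac1{4C_1},\qquad Q_A(\chi f)\le2+2\|\nabla\chi\|_\infty^2\le C(1+\Phi).$$
Let $\Omega'$ be the intersection of $\Omega$ with the union of the good squares. By (2.3),
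$$\lambda_j(A;\Omega')\le C(1+\Phi).$$

In a good square $S$, the potential generated by the part of $\mu$ outside $S$ is smooth and curl-free. It is removed by a change of gauge. The remaining part of $\mu$ has total variation at most $\varepsilon_0$. Hence, for every index $i$,
$$\lambda_i(A+A_\mu;\Omega\cap S)\le2\lambda_i(A;\Omega\cap S).$$
The operator in $\Omega'$ is the direct sum of the operators in these sets. By domain monotonicity,
$$\lambda_j(A+A_\mu;\Omega)\le\lambda_j(A+A_\mu;\Omega')\le2\lambda_j(A;\Omega')\le C(1+\Phi).$$
This proves the upper bound. The lower bound follows on exchanging the two potentials.

Finally, take $A=0$, $\Omega=D$, and let $\mu$ be uniform on $D$ with mass $\Phi$. The field is the constant $2\Phi/z^2$. The lowest Landau level gives $\lambda_1(A_\mu)\ge2\Phi/z^2$, while $\lambda_1(0)=1$. Thus $\omega(\Phi)\ge\log\Phi-C$. ∎

## 6. The exact constant for a single pole

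In Section 3 the current of $f$ was arbitrary. Without background field, the spectral subspaces are invariant under conjugation. The real and imaginary parts of $f$ then satisfy separate energy inequalities, and this extra information removes the logarithm.

We place the pole at the origin and set
$$K=z_\alpha/z,\qquad s=r^2/z^2.$$
Define $g=1$ outside $D$, and
$$g(r)=\text{const}\cdot\frac{J_\alpha(Kr)}{J_0(r)}\quad\text{in }D,\qquad g(z)=1.$$
The quotient is smooth up to $r=z$ and solves
$$-\Delta g+\frac{\alpha^2}{r^2}\,g=(K^2-1)\,g+2g'\,\frac{J_0'}{J_0}\quad\text{in }D\setminus\{0\}.\tag{6.1}$$
Since $J_0'/J_0$ has a pole at $z$, this equation forces $g'(z)=0$.

**Lemma 6.1.** *We have $0<g\le1$. In $D\setminus\{0\}$,*
$$1-g^2\ge\frac\alpha2\,g^2(1-s)^2,\qquad(g^2)'\Big(\log\frac{J_1}{J_0}\Big)'\ge\frac{2\alpha g^2}{r^2}\,(1+s^2).\tag{6.2}$$
*Outside $D$,*
$$K^2-1-\frac{\alpha^2}{r^2}\ge\frac65\,\alpha.\tag{6.3}$$

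*Proof.* Let $z_{\nu,n}$ be the $n$-th positive zero of $J_\nu$. Watson's formula [14, §15.6] states that
$$\partial_\nu\log z_{\nu,n}=2\int_0^\infty K_0(2z_{\nu,n}\sinh t)\,e^{-2\nu t}dt,$$
where $K_0$ is the modified Bessel function, which is decreasing. It follows that
$$y_n:=z_{\alpha,n}^2/z_\alpha^2\le x_n:=z_{0,n}^2/z^2.$$
The product expansions of the Bessel functions give
$$r\,\frac{g'}g=\alpha-\sum_{n\ge2}\Big(\frac{2s}{y_n-s}-\frac{2s}{x_n-s}\Big).$$
Each summand is a power series in $s$ with nonnegative coefficients. So $rg'/g$ is concave in $s$. It equals $\alpha$ at $s=0$ and $0$ at $s=1$, and therefore
$$r\,g'/g\ge\alpha(1-s).\tag{6.4}$$
Thus $g$ increases, and
$$g^{-2}-1\ge-\log g^2\ge\alpha\int_s^1\frac{1-\sigma}\sigma\,d\sigma\ge\frac\alpha2(1-s)^2.$$

In the same way,
$$r\Big(\log\frac{J_1}{J_0}\Big)'=1+\frac{2s}{1-s}-\Sigma(s),$$
where
$$\Sigma(s)=\sum_{n\ge1}\Big(\frac{2r^2}{z_{1,n}^2-r^2}-\frac{2r^2}{z_{0,n+1}^2-r^2}\Big).$$
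The interlacing $z_{1,n}<z_{0,n+1}$ shows that $\Sigma$ is convex, and $\Sigma(0)=0$. Moreover $zJ_1'(z)/J_1(z)=-1$, and Bessel's equation gives
$$-r\,\frac{J_0'}{J_0}-\frac{2s}{1-s}\longrightarrow1\quad\text{as }r\to z.$$
Hence $\Sigma(1)=1$, so $\Sigma(s)\le s$ and
$$r\Big(\log\frac{J_1}{J_0}\Big)'\ge\frac{1+s^2}{1-s}.$$
Multiplying by (6.4) proves the second inequality in (6.2).

Finally, $\alpha\mapsto z_\alpha$ is concave by Elbert's theorem [11], and $z_{1/2}=\pi$. Therefore $z_\alpha\ge z+1.47\alpha$. Since $2.40<z<2.41$, we obtain
$$z_\alpha^2-z^2-\alpha^2\ge2.94\,z\,\alpha\ge\tfrac65\,z^2\alpha,$$
which gives (6.3). ∎

For real $p\in H^1(\mathbb R^2)$ write
$$\mathcal E(p)=\int|\nabla p|^2-p^2.$$

**Proposition 6.2.** *Let $A$ be as in Theorem 1.4, with $a=0$. There is an absolute constant $c>0$ such that, if $f=p+iq\in H^1(\mathbb R^2)$ and $\int_{\partial D}q=0$, then*
$$Q_A(gf)-K^2\|gf\|_2^2\le\mathcal E(p)+(1+\alpha)\,\mathcal E(q)-c\,\alpha\int_{D^c}|f|^2.\tag{6.5}$$
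*Here all integrals defining $Q_A$ are over the plane.*

*Proof.* First let $f$ be smooth, with compact support away from the origin. Integration by parts and (6.1) give
$$\int|\nabla(gp)|^2+\Big(\frac{\alpha^2}{r^2}-K^2\Big)g^2p^2=\mathcal E(p)-\mathcal S(p),\tag{6.6}$$
where
$$\begin{aligned}
\mathcal S(p)={}&\int_D\Big[(1-g^2)(|\nabla p|^2-p^2)-(g^2)'\frac{J_0'}{J_0}\,p^2\Big]\\
&+\int_{D^c}\Big(K^2-1-\frac{\alpha^2}{r^2}\Big)p^2.
\end{aligned}$$
The coefficients of $\mathcal S$ are bounded. Hence $f\mapsto gf$ extends continuously from $H^1$ to the magnetic form domain, and the general case follows by density.

Let $p_n,q_n$ be the harmonics of order $n$ of $p,q$, and let $P_n(r),R_n(r)$ be their norms in $L^2(d\theta)$. The current term in $Q_A(gf)$ is
$$-4\int\frac{\beta g^2}{r^2}\,p\,\partial_\theta q.$$
Its absolute value is at most
$$\mathcal X=\sum_{n\ge1}\int_0^\infty\frac{4\alpha n\,g^2}{r^2}\,P_nR_n\,r\,dr.$$
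By (6.6), it suffices to prove
$$\mathcal S(p)+\mathcal S(q)+\alpha\,\mathcal E(q)-\mathcal X\ge c\,\alpha\int_{D^c}|f|^2.\tag{6.7}$$
We treat each order separately.

**Step 1: $n=0$.** By (2.4) with $h=1-g^2$, the interior part of $\mathcal S$ is nonnegative. Since $q_0(z)=0$, the part of $\mathcal E(q_0)$ in $D$ is nonnegative too. By (6.3), this order contributes at least
$$\alpha\int_{D^c}\Big(\frac65\,p_0^2+\frac15\,q_0^2\Big).$$

**Step 2: $n\ge1$.** Put $x=n^2-1$. Let $U=J_1(r)$ in $D$ and $U=zJ_1(z)/r$ outside. This function is positive for $r>0$ and is $C^1$ there. It solves $-\Delta U+r^{-2}U=\mathbf 1_DU$. As in Lemma 2.1, we deduce
$$\mathcal E(q_n)\ge\int\frac{x}{r^2}\,q_n^2-\int_{D^c}q_n^2.\tag{6.8}$$

For $r<z$, combine (2.5), (6.2) and (6.8). Writing
$$u=1+s^2,\qquad d=\tfrac12(1-s)^2,$$
we bound the integrand below by $\alpha g^2r^{-2}$ times
$$(2u+xd)\,P_n^2+\big(2u+x(d+1)\big)R_n^2-4n\,P_nR_n.$$
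This form is nonnegative, because
$$\begin{aligned}
(2u+xd)\big(2u+x(d+1)\big)-4n^2&\ge8s^2-4xs(1-s)+\tfrac12x^2(1-s)^2\\
&=\tfrac12\big(4s-x(1-s)\big)^2.
\end{aligned}$$

For $r>z$, (6.3) and (6.8) bound the integrand below by $\alpha$ times
$$\frac65\,P_n^2+\Big(\frac15+\frac x{r^2}\Big)R_n^2-\frac{4n}{r^2}\,P_nR_n.$$
Since $r^2>5.78$,
$$\frac{4n^2}{r^4}\le0.12+0.7\,\frac x{r^2}\le0.6\cdot\frac65\Big(\frac15+\frac x{r^2}\Big).$$
The last form is thus positive definite, uniformly in $n$ and $r$. Summing over $n$ proves (6.7). ∎

*Proof of Theorem 1.4.* Dilate so that $\lambda_j(0)=1$. Let $W$ be the complex span of the first $j$ real Dirichlet eigenfunctions of the Laplacian, extended by zero.

Given $f\in W$, multiply it by a constant of modulus one so that $\int_{\partial D}f$ is real. Its real and imaginary parts still belong to $W$. Hence $\mathcal E(p)\le0$ and $\mathcal E(q)\le0$, and Proposition 6.2 gives
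$$Q_A(gf)\le K^2\|gf\|_2^2.$$
This inequality is unaffected by the constant phase, so it holds on all of $W$. The space $gW$ has dimension $j$ and lies in the Dirichlet form domain. Therefore $\lambda_j(A)\le K^2$.

Suppose that equality holds and that $\Omega$ is connected. Then the left side of (6.5) vanishes for some nonzero $f\in W$. Thus $f=0$ outside $D$ and $\mathcal E(p)=\mathcal E(q)=0$. It follows that $f$ is a multiple of $J_0\mathbf 1_D$, and that it is an eigenfunction in $\Omega$ with eigenvalue $1$. By analyticity, $\Omega\subset D$. Since $f\in H_0^1(\Omega)$, the set $D\setminus\Omega$ has zero capacity, and so $j=1$. Conversely, for $\Omega=D$ and $\beta\equiv\alpha$, separation of variables gives $\lambda_1(A)=K^2$.

For optimality at index $j$, let $\Omega$ consist of $j$ disjoint copies of $D$, with the pole at the center of one of them. Then $\lambda_j(0)=1$. In the other $j-1$ disks the potential is a gauge, and their second eigenvalue is $z_1^2/z^2>K^2$. Hence $\lambda_j(\alpha\Theta_0)=K^2$. ∎
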